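\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\numberwithin{equation}{section}

\renewcommand\>{\rangle}
\newcommand\<{\langle}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cC{\mathcal{C}}
\DeclareMathOperator\Ap{Ap}

\begin{document}

\title[Monoscopic faces of the Kunz polyhedron]{Monoscopic faces of the Kunz polyhedron:\ \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The numerical semigroups containing $m$ correspond to the integer points of the Kunz polyhedron $P_m$. Autry, Ezell, Gomes, O'Neill, Preuss, Saluja, and Torres Davila showed that gluing one generator onto a numerical semigroup is realized by an embedding of such polyhedra, and they determined the resulting faces and their posets. We give a short, self-contained proof of their theorem, for all finite Abelian groups, by showing that one explicit face is the product of a smaller cone with a half-line. The same method describes the faces containing arithmetical numerical semigroups.
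\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{numerical semigroup} is an additive submonoid $S$ of $\ZZ_{\ge 0}$ with finite complement. We write $\<n_1, \ldots, n_k\>$ for the submonoid generated by $n_1, \ldots, n_k$. For nonzero $m \in S$, the least elements of $S$ in the $m$ residue classes modulo $m$ form the \emph{Ap\'ery set} $\Ap(S;m)$. Listed by residue class, they form the \emph{Ap\'ery tuple} of $S$.

Ap\'ery tuples lie in a polyhedral cone $\cC(\ZZ_m)$, an affine copy of the \emph{Kunz polyhedron} $P_m$ of~\cite{kunz,kunzcoords}. The faces of this cone are indexed by posets that record divisibility among the elements of the Ap\'ery set~\cite{wilfmultiplicity,kunzfaces1}. Autry et al.~\cite{kunzfaces2} located two families of semigroups among these faces: the \emph{monoscopic gluings} $\<\alpha\> + \beta S$ and the \emph{arithmetical} semigroups. Their main structure theorem \cite[Theorems~6.7 and~6.10]{kunzfaces2} concerns a finite Abelian group $G$ and a subgroup $H$ with cyclic quotient. It attaches two faces of the cone $\cC(G)$ to each face of $\cC(H)$, and gives the poset of each. (We follow the arXiv version of~\cite{kunzfaces2} throughout.)

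The proof in~\cite{kunzfaces2} treats the two kinds of face in turn. For each, it computes the poset of a candidate set, and then shows that the candidate fills the face with that poset. Later work provides general tools, including a dimension formula~\cite{kunzfaces3} and a description of each face in the coordinates indexed by its atoms~\cite{kunzfaces4}, but we know of no other proof of this theorem.

We prove the theorem in full (Theorem~\ref{t:main}) from two observations.

\begin{itemize}
\item
One large face $E$ is available at no cost. If $\rho$ generates $G/H$, then the inequalities $x_{a + b\rho} \le x_a + bx_\rho$ hold on $\cC(G)$, and we turn them into equations.

\item
One identity shows that $E \cong \cC(H) \times \RR_{\ge 0}$. The faces in the theorem are the faces of this product, so no candidate has to be shown to fill a face. The same identity displays all of their posets.
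\end{itemize}

The method also shortens the arguments about numerical semigroups.

\begin{itemize}
\item
The Ap\'ery set and Ap\'ery poset of a gluing, which are respectively quoted and proved separately in~\cite{kunzfaces2}, follow by reading off the integer points of $E$.

\item
A second identity gives the posets, dimensions, and rays in the arithmetical case, with no need for a membership criterion.
\end{itemize}

Some of the statements about semigroups in~\cite{kunzfaces2} need an additional hypothesis, as Examples~\ref{e:exception} and~\ref{e:negative} show. The structure theorem is not affected.

Section~\ref{sec:cone} fixes terminology, and Section~\ref{sec:main} proves the structure theorem. We apply it to monoscopic numerical semigroups in Section~\ref{sec:gluings} (Theorem~\ref{t:gluings} and Corollary~\ref{c:onlygluings}), and treat arithmetical numerical semigroups in Section~\ref{sec:arith} (Theorem~\ref{t:arith}).

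\section{The group cone and its slacks}
\label{sec:cone}

We use three basic facts about a cone $C$ defined by finitely many homogeneous linear inequalities; see~\cite{ziegler}. We write $F^\circ$ for the relative interior of a face $F$.

\begin{enumerate}[(P1)]
\item
Imposing equality in any set of homogeneous linear inequalities valid on $C$ gives a face of $C$. A face of a face of $C$ is a face of $C$.

\item
The faces of $C \times \RR_{\ge 0}$ are the sets $F \times \{0\}$ and $F \times \RR_{\ge 0}$, for $F$ a face of $C$. Their relative interiors are $F^\circ \times \{0\}$ and $F^\circ \times \RR_{>0}$.

\item
Two points of $C$ lie in the relative interior of the same face exactly when the same defining inequalities are tight at both. The corresponding equations define the linear span of that face.
\end{enumerate}

\begin{defn}\label{d:cone}
For a finite Abelian group $G$, let $V(G) = \{x \in \RR^G : x_0 = 0\}$. The \emph{slacks} of $x \in V(G)$ are the numbers
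$$\sigma_x(g,g') = x_g + x_{g'-g} - x_{g'} \qquad (g, g' \in G).$$
The \emph{group cone} $\cC(G)$ consists of the $x \in V(G)$ whose slacks are all non-negative, that is, of the subadditive functions on $G$ vanishing at $0$.
\end{defn}

Each $x \in \cC(G)$ is non-negative, since $|G|x_g \ge x_0 = 0$. So this is the cone of~\cite{kunzfaces1}, with the extra coordinate $x_0 = 0$.

\begin{defn}\label{d:poset}
Given a face $F \subseteq \cC(G)$, choose $x \in F^\circ$ and write
$$g \preceq_F g' \qquad \text{when} \qquad \sigma_x(g,g') = 0.$$
By (P3), this relation does not depend on $x$. We call it the \emph{Kunz order} of $F$.
\end{defn}

The set $\{g : g \preceq_F 0\} = \{g : x_g = 0\}$ is the \emph{Kunz subgroup} of $F$, and $\preceq_F$ is the pullback of a partial order on the quotient of $G$ by this subgroup, the \emph{Kunz poset} of~$F$ \cite[Theorem~3.4]{kunzfaces1}. Thus the Kunz order records both. Working with it lets us treat all Kunz subgroups at once.

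The next lemma goes back to Kunz~\cite{kunz}; see also~\cite{kunzfaces1}.

\begin{lemma}\label{l:kunz}
A point $x \in V(\ZZ_m)$ is the Ap\'ery tuple of a numerical semigroup $S$ containing $m$ if and only if $x \in \cC(\ZZ_m)$ and each $x_i$ is an integer in the class $i$. In this case, $S$ is generated by $m$ and the $x_i$, and $x_j - x_i \in S$ if and only if $\sigma_x(i,j) = 0$.
\end{lemma}

\begin{proof}
If each $x_i$ is an integer in the class $i$, then $S = \bigcup_i (x_i + m\ZZ_{\ge 0})$ is closed under addition exactly when $x$ is subadditive. Also, $x_j - x_i \in S$ means $x_j - x_i \ge x_{j-i}$.
\end{proof}

As in~\cite{kunzfaces2}, a face $F$ \emph{contains} $S$ if the Ap\'ery tuple of $S$ lies in $F^\circ$. By Lemma~\ref{l:kunz}, the Kunz order of $F$ is then divisibility in $\Ap(S;m)$. The affine map $x_i \mapsto (x_i - i)/m$, for $1 \le i < m$, carries $\cC(\ZZ_m)$ onto $P_m$ and the Ap\'ery tuple of $S$ to its \emph{Kunz tuple}. All of our results on faces therefore apply to $P_m$ as well.

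\section{Monoscopic embeddings of group cones}
\label{sec:main}

In this section, we recall the constructions of~\cite{kunzfaces2} (Definitions~\ref{d:embedding} and~\ref{d:extension}) and prove the structure theorem (Theorem~\ref{t:main}).

\begin{notation}\label{n:setup}
Fix a finite Abelian group $G$, a subgroup $H$ of index $\beta \ge 2$, and $\rho \in G$ whose image generates $G/H$. Let $\gamma = \beta\rho \in H$. Each element of $G$ is uniquely $a + b\rho$ with $a \in H$ and $0 \le b < \beta$, and in this section $a, a'$ and $b, b'$ always lie in these ranges. (For $\beta = 1$ there is nothing to prove: below, $\Phi_\rho$ would be the identity and $\vec s$ would be zero.)
\end{notation}

\begin{defn}\label{d:embedding}
The \emph{monoscopic embedding} $\Phi_\rho : V(H) \to V(G)$ and the \emph{beta ray} $\vec s \in V(G)$ are given by
$$\Phi_\rho(w)_{a + b\rho} = \beta w_a + bw_\gamma \qquad \text{and} \qquad s_{a + b\rho} = b.$$
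\end{defn}

\begin{defn}\label{d:extension}
Let $F$ be a face of $\cC(H)$. Define two relations on $G$ as follows.
\begin{enumerate}[(a)]
\item
In the \emph{monoscopic extension} of $\preceq_F$, we have $a + b\rho \preceq a' + b'\rho$ when $a \preceq_F a'$ and $b \le b'$.

\item
In the \emph{augmented monoscopic extension} of $\preceq_F$, we have $a + b\rho \preceq a' + b'\rho$ when $a \preceq_F a'$ and either $b \le b'$ or $\gamma \preceq_F a' - a$.
\end{enumerate}
\end{defn}

\begin{remark}\label{r:extension}
These are the posets of \cite[Definition~6.4]{kunzfaces2}, pulled back to $G$. Indeed, let $H'$ be the Kunz subgroup of $F$. The set of elements below $0$ is $H'$ in~(a), and also in~(b) if $\gamma \notin H'$. If $\gamma \in H'$, then $\gamma \preceq_F a' - a$ always holds, so (b) reduces to $a \preceq_F a'$. This gives the Kunz poset of $F$ itself, on $G/(H' + \ZZ\rho) \cong H/H'$, which is the case listed separately in~\cite{kunzfaces2} for $\beta\rho = 0$ in $H/H'$.
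\end{remark}

\begin{thm}\label{t:main}
The linear map $\Psi(w,c) = \Phi_\rho(w) + c\vec s$ is injective on $V(H) \times \RR$, and it carries $\cC(H) \times \RR_{\ge 0}$ onto a face $E$ of $\cC(G)$. For every face $F$ of $\cC(H)$,
\begin{enumerate}[(a)]
\item
$\Phi_\rho(F)$ is a face of $\cC(G)$ of dimension $\dim F$, whose Kunz order is the augmented monoscopic extension of $\preceq_F$; and

\item
$\Phi_\rho(F) + \RR_{\ge 0}\vec s$ is a face of $\cC(G)$ of dimension $\dim F + 1$, whose Kunz order is the monoscopic extension of $\preceq_F$.
\end{enumerate}
Every face of $E$ occurs exactly once in this list.
\end{thm}

\begin{proof}
Let
$$L = \{x \in V(G) : x_{a + b\rho} = x_a + bx_\rho \text{ for all } a, b\}.$$
Subadditivity gives $x_{a + b\rho} \le x_a + bx_\rho$ on $\cC(G)$, so $E = L \cap \cC(G)$ is a face by (P1). A point of $L$ is specified by freely choosing $x|_H \in V(H)$ and $x_\rho \in \RR$, and $\Psi(w,c)$ is the point with $x|_H = \beta w$ and $x_\rho = w_\gamma + c$. Hence $\Psi : V(H) \times \RR \to L$ is an isomorphism.

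Let $x = \Psi(w,c)$, $g = a + b\rho$, and $g' = a' + b'\rho$. In the form of Notation~\ref{n:setup}, $g' - g$ is $(a' - a) + (b' - b)\rho$ if $b \le b'$, and $(a' - a - \gamma) + (b' - b + \beta)\rho$ if $b > b'$. Therefore
\begin{equation}\label{eq:main}
\tfrac{1}{\beta}\,\sigma_x(g,g') =
\begin{cases}
\sigma_w(a,a') & \text{if } b \le b'; \\
\sigma_w(a,a') + \sigma_w(\gamma, a' - a) + c & \text{if } b > b',
\end{cases}
\end{equation}
where in the second case both sides equal $w_a + w_{a' - a - \gamma} - w_{a'} + w_\gamma + c$.

By~\eqref{eq:main}, if $w \in \cC(H)$ and $c \ge 0$, then $x \in \cC(G)$. The converse holds because each $\beta\sigma_w(a,a')$ is a slack of $x$, and so is $\beta c = \sigma_x(\rho,\gamma)$. Thus $E = \Psi(\cC(H) \times \RR_{\ge 0})$. By (P2), the faces of $E$ are the sets listed, with the stated dimensions, and by (P1) they are faces of $\cC(G)$.

Finally, take $w \in F^\circ$. The right side of~\eqref{eq:main} vanishes exactly when each of its terms does. For $c = 0$ this is Definition~\ref{d:extension}(b), and for $c > 0$ it is Definition~\ref{d:extension}(a).
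\end{proof}

\begin{remark}\label{r:credit}
For $c = 0$, identity~\eqref{eq:main} is the exact form of inequalities in the proof of \cite[Theorem~6.7]{kunzfaces2}. The coordinates $w = x|_H/\beta$ and $c = x_\rho - x_\gamma/\beta$ also occur in~\cite{kunzfaces2}. The simplification comes from defining $E$ first and allowing arbitrary real $w$ and $c$ in~\eqref{eq:main}. One calculation then replaces \cite[Lemmas~6.3 and~6.9]{kunzfaces2} and both directions of each of \cite[Theorems~6.7 and~6.10]{kunzfaces2}.
\end{remark}

\section{Faces containing monoscopic numerical semigroups}
\label{sec:gluings}

In this section, we identify the Ap\'ery tuples in $E$. This recovers the Ap\'ery set, the Ap\'ery poset, and the face dimension of a gluing \cite[Theorems~5.2 and~5.4, Corollaries~6.6 and~6.12]{kunzfaces2}, and describes the other semigroups in its face \cite[Theorem~6.11]{kunzfaces2}.

\begin{defn}\label{d:gluing}
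Let $S$ be a numerical semigroup, let $\beta \ge 2$, and let $\alpha \in S$ be coprime to $\beta$. We call $\<\alpha\> + \beta S$ a \emph{monoscopic gluing} if $\alpha$ is not a minimal generator of $S$.
\end{defn}

Take $G = \ZZ_{\beta m}$ and $H = \beta G$, and let $\rho$ be the class of an integer coprime to $\beta$. We identify $\ZZ_m$ with $H$ by $i \mapsto \beta i$, so that $\gamma$ becomes the reduction of $\rho$ modulo $m$.

\begin{thm}\label{t:gluings}
The numerical semigroups whose Ap\'ery tuples lie in $E$ are exactly those of the form $T = \<\alpha\> + \beta S$, where $S$ is a numerical semigroup containing $m$ and $\alpha \in S$ lies in the class $\rho$. If $S$ has Ap\'ery tuple $w \in F^\circ$, then $T$ has Ap\'ery tuple $\Psi(w, \alpha - w_\gamma)$, and the face containing $T$ is
$$\Phi_\rho(F) \ \text{ if } \alpha \in \Ap(S;m), \qquad \Phi_\rho(F) + \RR_{\ge 0}\vec s \ \text{ if } \alpha \notin \Ap(S;m).$$
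\end{thm}

\begin{proof}
Put $\alpha = w_\gamma + c$ in Theorem~\ref{t:main}. The points of $E$ are then given by
$$x_{\beta i + b\rho} = \beta w_i + b\alpha \qquad (i \in \ZZ_m,\ 0 \le b < \beta),$$
for $w \in \cC(\ZZ_m)$ and real $\alpha \ge w_\gamma$. By Lemma~\ref{l:kunz}, such a point is an Ap\'ery tuple if and only if $w$ is the Ap\'ery tuple of some $S$ and $\alpha$ is an integer in the class $\rho$. (For necessity, take $b = 0$, and then $(i,b) = (0,1)$.) For an integer $\alpha$ in this class, $\alpha \equiv w_\gamma \bmod m$. So $\alpha \ge w_\gamma$ means $\alpha \in S$, and $\alpha = w_\gamma$ means $\alpha \in \Ap(S;m)$. Lastly, $\beta m$ and the coordinates of $x$ generate $\<\alpha\> + \beta S$.
\end{proof}

\begin{cor}\label{c:onlygluings}
Let $T = \<\alpha\> + \beta S$ be a monoscopic gluing, with $m \in S$ nonzero. Every numerical semigroup $T'$ in the same face of $\cC(\ZZ_{\beta m})$ as $T$ equals $\<\alpha'\> + \beta S'$, where $S'$ is in the same face of $\cC(\ZZ_m)$ as $S$, $\alpha' \in S'$, and $\alpha' \equiv \alpha \bmod \beta m$. This is a monoscopic gluing whenever $\alpha' \ne m$, and in particular whenever $\beta m$ is a minimal generator of~$T'$.
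\end{cor}

\begin{proof}
The faces listed in Theorem~\ref{t:main} are distinct. So Theorem~\ref{t:gluings} gives the first claim, and shows that $\alpha' \in \Ap(S';m)$ exactly when $\alpha \in \Ap(S;m)$. Assuming $\alpha' \ne m$, we must write $\alpha'$ as a sum of two nonzero elements of $S'$.

If $\alpha' \notin \Ap(S';m)$, use $m + (\alpha' - m)$. Otherwise, let $w$ and $w'$ be the Ap\'ery tuples of $S$ and $S'$. Then $\alpha = w_\gamma$ is a sum of two nonzero elements of $S$, and both must lie in $\Ap(S;m)$. That is, $w_\gamma = w_i + w_{\gamma - i}$ for some $i \ne 0, \gamma$. By (P3), $\alpha' = w'_\gamma = w'_i + w'_{\gamma - i}$.
\end{proof}

\begin{example}\label{e:exception}
The condition $\alpha' \ne m$ cannot be dropped. Let $S = \<2,3\>$, $m = 2$, and $\beta = 3$. By Theorem~\ref{t:gluings}, the monoscopic gluing $\<8\> + 3S = \<6,8,9\>$ is in the same face of $\cC(\ZZ_6)$ as $T' = \<2\> + 3S = \<2,9\>$. Any expression $T' = \<\alpha'\> + 3S'$ has $\alpha' = 2$ and $1 \notin S'$, so it is not a monoscopic gluing. The statement of \cite[Theorem~6.11]{kunzfaces2} omits this exception, but its proof takes $\beta m$ to be a minimal generator of $T'$.
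\end{example}

\section{Faces containing arithmetical numerical semigroups}
\label{sec:arith}

We now apply the same method to the other family in~\cite{kunzfaces2}. Theorem~\ref{t:arith} and Corollary~\ref{c:rays} give \cite[Theorems~3.4, 4.2, 4.3, and~4.6]{kunzfaces2}, with a corrected hypothesis when the common difference is negative.

\begin{notation}\label{n:arith}
Fix integers $1 \le k < a$. For integers $h \ge 1$ and $d$ with $\gcd(a,d) = 1$, let
$$S(h,d) = \<a, ah + d, ah + 2d, \ldots, ah + kd\>.$$
In~\cite{kunzfaces2}, this semigroup is called \emph{extra-generalized arithmetical} if $ah + kd > a$. In this section, an index $i \in \{0, \ldots, a - 1\}$ stands for the class $id \in \ZZ_a$. Put $q = \lfloor a/k \rfloor$ and $\ell(n) = \lceil n/k \rceil$. Following~\cite{kunzfaces2}, define $\vec r, \vec t \in V(\ZZ_a)$ by
$$r_i = i \qquad \text{and} \qquad t_i = a\ell(i) - qi.$$
\end{notation}

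\begin{thm}\label{t:arith}
Suppose $d + qh > 0$, which is automatic if $d > 0$. Let $F \subseteq \cC(\ZZ_a)$ be the face containing $S(h,d)$.
\begin{enumerate}[(a)]
\item
The Ap\'ery tuple of $S(h,d)$ is $h\vec t + (d + qh)\vec r$. We have $i \preceq_F j$ if and only if $i \le j$ and $\ell(i) + \ell(j - i) = \ell(j)$.

\item
If $1 < k < a - 2$, then $F = \RR_{\ge 0}\vec r + \RR_{\ge 0}\vec t$ and $\dim F = 2$. For $k = 1$, $k = a - 2$, and $k = a - 1$, the dimension of $F$ is $1$, $\lfloor a/2 \rfloor$, and $a - 1$, respectively.

\item
If $k < a - 2$, then $F$ contains exactly the semigroups $S(h',d')$ with $h' \ge 1$, $d' \equiv d \bmod a$, and $d' + qh' > 0$. In particular, every semigroup in $F$ whose least positive element is $a$ is extra-generalized arithmetical.
\end{enumerate}
\end{thm}

\begin{proof}
For real $u, v$, the slacks of $x = u\vec t + v\vec r$ are given by
\begin{equation}\label{eq:arith}
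\tfrac{1}{a}\,\sigma_x(i,j) =
\begin{cases}
u\big(\ell(i) + \ell(j - i) - \ell(j)\big) & \text{if } i \le j; \\
u\big(\ell(i) + \ell(j - i + a) - \ell(j) - q\big) + v & \text{if } i > j.
\end{cases}
\end{equation}
The coefficients of $u$ are non-negative, because $\ell$ is subadditive and $\ell(j + a) \ge \ell(j) + q$. So all points with $u, v > 0$ lie in the relative interior of one face, whose Kunz order is as in~(a). Taking $u = h$ and $v = d + qh$ gives $x_i = ah\ell(i) + id$, which is an Ap\'ery tuple by Lemma~\ref{l:kunz}. Since $x_{i + k} = x_i + x_k$ for $i + k < a$, its semigroup is generated by $a, x_1, \ldots, x_k$, and so equals $S(h,d)$. This proves~(a). As $F$ is closed, it also shows $\vec r, \vec t \in F$.

By (P3), the span of $F$ is defined by the equations $y_i + y_{j - i} = y_j$ for $i \preceq_F j$. We solve these as in \cite[Theorem~4.2]{kunzfaces2}. If $k = 1$, they say $y_i = iy_1$. If $k = a - 1$, they are all trivial. If $k = a - 2$, the nontrivial ones are $y_i + y_{a - 1 - i} = y_{a - 1}$ for $1 \le i \le \lfloor (a - 1)/2 \rfloor$. Each of these $y_i$ occurs in only one equation, so $\dim F = a - 1 - \lfloor (a - 1)/2 \rfloor = \lfloor a/2 \rfloor$.

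If $1 < k < a - 2$, the equations include
$$y_i + y_{k + 1 - i} = y_{k + 1} \qquad \text{and} \qquad y_{i + 1} + y_{k + 1 - i} = y_{k + 2} \qquad (1 \le i < k).$$
Hence $y_1, \ldots, y_k$ is an arithmetic progression. The equations $y_{i + k} = y_i + y_k$ determine the other coordinates, so $\dim F \le 2$. Now let $j_0 = k\ell(a) - a$. Then $0 \le j_0 < k$ and $\ell(j_0) = \ell(a) - q$, so~\eqref{eq:arith} gives
\begin{equation}\label{eq:sharp}
\sigma_x(1,2) = au \qquad \text{and} \qquad \sigma_x(k,j_0) = av.
\end{equation}
Thus $\vec r$ and $\vec t$ are independent, and hence form a basis of the span of $F$. Moreover, $u\vec t + v\vec r$ lies in $F$ only if $u, v \ge 0$. This proves~(b).

For~(c), the listed semigroups lie in $F$ by~(a). Conversely, let $x \in F^\circ$ be an Ap\'ery tuple. If $k = 1$, its semigroup is $\<a, x_1\> = S(1, x_1 - a)$, which is on the list since $q = a$. If $k > 1$, then by~(b) we may write $x = h'\vec t + (d' + qh')\vec r$ for real $h', d'$, with both coefficients positive. Here $d' = x_2 - x_1$ is an integer congruent to $d$ modulo~$a$, so $ah' = x_1 - d'$ is an integer multiple of $a$. By~(a), $x$ is the Ap\'ery tuple of $S(h',d')$. If $a$ is the least positive element of this semigroup, then $ah' + kd' = x_k > a$.
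\end{proof}

\begin{cor}\label{c:rays}
Suppose $d + qh > 0$ and $1 < k < a - 2$. Adding $\vec r$ or $\vec t$ to the Kunz tuple of $S(h,d)$ gives that of $S(h, d + a)$ or $S(h + a, d - aq)$, respectively. The ray through $\vec r$ contains exactly the semigroups $\<a,b\>$ with $b > 0$ and $b \equiv d \bmod a$. If $k \mid (a - 1)$, the ray through $\vec t$ contains exactly the semigroups $\<a,b\>$ with $b > 0$ and $b \equiv kd \bmod a$.
\end{cor}

\begin{proof}
Adding a vector to the Kunz tuple adds $a$ times that vector to the Ap\'ery tuple, so the first claim follows from Theorem~\ref{t:arith}(a). By Lemma~\ref{l:kunz}, a positive multiple $b\vec r$ is an Ap\'ery tuple exactly when $b$ is an integer congruent to $d$. If $a = qk + 1$, then $t_k = 1$ and $kt_i \equiv i \bmod a$. So a positive multiple $b\vec t$ is an Ap\'ery tuple exactly when $b$ is an integer congruent to $kd$. In both cases, one coordinate is $b$ and the rest are multiples of $b$, so the semigroup is $\<a,b\>$.
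\end{proof}

\begin{example}\label{e:negative}
The condition $ah + kd > a$ of~\cite{kunzfaces2} cannot replace $d + qh > 0$. It holds for $(a,k,h,d) = (5,2,6,-12)$, where $d + qh = 0$. But $S(h,d) = \<5,18,6\> = \<5,6\>$ lies on a ray of $\cC(\ZZ_5)$, whereas \cite[Theorem~4.2]{kunzfaces2} would give a face of dimension~$2$.
\end{example}

\begin{remark}\label{r:sharp}
In fact, $d + qh > 0$ is necessary for a numerical semigroup $S(h,d)$ to have the Kunz order in Theorem~\ref{t:arith}(a). Suppose it has this order, and let $x$ be its Ap\'ery tuple. The indices $1, \ldots, k$ are atoms of the order, so $x_1, \ldots, x_k$ are minimal generators, and thus $x_i = ah + id$ for $1 \le i \le k$. The equations $x_{i + k} = x_i + x_k$ then force $x = h\vec t + (d + qh)\vec r$. The second equation in~\eqref{eq:sharp} holds for every $k$, and gives $\sigma_x(k,j_0) = a(d + qh)$. This slack must be positive, since $k > j_0$.
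\end{remark}

\end{document}
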